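# A short proof of the uniform inviscid limit for quasi-periodic Navier–Stokes flows on the 2-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzoi and Montalto proved that, for most frequencies, small quasi-periodic solutions of the forced Euler equation on $\mathbb T^2$ are limits of quasi-periodic Navier–Stokes solutions, at rate $O(\nu)$ and uniformly in time. We give a short, self-contained proof of the full theorem. Two elementary lemmas, each proved with a single norm and a one-line recursion, provide coordinates in which the Navier–Stokes equation is a contraction for every $\nu>0$. No KAM, reducibility or Nash–Moser theorem is quoted in the proof.

## 1. Introduction

### Setting

Let $n=d+2$, $\theta=(\varphi,x)\in\mathbb T^d\times\mathbb T^2$, $\lambda=(\omega,\zeta)\in\mathbb R^n$ and $D=\lambda\cdot\partial_\theta$. The operators $\nabla$, $\operatorname{div}$, $\Delta$ and $\nabla_\perp=(\partial_{x_2},-\partial_{x_1})$ act in $x$. "Even" and "odd" refer to $\theta\mapsto-\theta$.

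For $k\in\mathbb Z^n$, let $e_k=e^{\mathrm ik\cdot\theta}$, and let $k_x\in\mathbb Z^2$ consist of the last two entries of $k$. The space $H^s$ has norm $\|u\|_s^2=\sum(1+|k|)^{2s}|\hat u(k)|^2$, and $H^s_0$ is its subspace of functions with zero $x$-average. Put
$$\Lambda=(-\Delta)^{1/2},\qquad \{f,g\}=\nabla_\perp f\cdot\nabla g=\operatorname{div}(g\nabla_\perp f).$$
For an object depending on $\lambda$, the superscript "Lip" on a norm means the supremum over the parameter set plus the Lipschitz constant, both taken in that norm.

In the normalization of [FM], the vorticity $v(\omega t,x)$ of a quasi-periodic flow with mean velocity $\zeta$ solves
$$Dv+\varepsilon\{\Lambda^{-2}v,v\}+\nu\Lambda^2v=\varepsilon F,\qquad F=\nabla\times f. \tag{1}$$
The case $\nu=0$ is the Euler equation. Fix a bounded open set $\Omega\subset\mathbb R^n$.

### Known results

Quasi-periodic solutions were constructed by Baldi and Montalto [BM] for the Euler equation, and by Montalto [Mon] for fixed viscosity. The theorem of Franzoi and Montalto connects the two. It takes as given the following family, stated in [FM, Theorem 1.1] after [BM].

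**The Euler family.** Let $S\ge\bar S(d)$, let $f\in C^{q(S)}$ be odd, and let $\varepsilon$ be small. There are Borel sets $\Omega_\varepsilon\subset\Omega$ with $|\Omega\setminus\Omega_\varepsilon|\to0$, and real odd functions $v_e(\lambda)\in H_0^S$, of class $C^1$ in $\lambda\in\mathbb R^n$. They solve (1) with $\nu=0$ for $\lambda\in\Omega_\varepsilon$. For some $\mathtt a=\mathtt a(d)\in(0,1)$ they satisfy $\|v_e\|_S+\|\partial_\lambda v_e\|_S\le C_{f,S}\,\varepsilon^{\mathtt a}$ on $\mathbb R^n$.

**Theorem A** ([FM, Theorem 1.2]). *There are $\bar s(d)$ and $\bar\mu(d)$ with the following property. Let $s\ge\bar s$, let $v_e$ be the Euler family with $S=s+\bar\mu$, and let $\varepsilon<\varepsilon_0(f,s,d)$. There are Borel sets $\mathcal O_\varepsilon\subset\Omega_\varepsilon$ with $|\mathcal O_\varepsilon|\to|\Omega|$ such that, for all $\lambda\in\mathcal O_\varepsilon$ and all $\nu>0$, equation (1) has a unique solution $v_\nu\in H^s_0$ satisfying $\|v_\nu-v_e\|_s\lesssim_s\nu$, uniformly in $\lambda$.*

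To my knowledge, the proof in [FM] is the only one available. It quotes a straightening theorem for transport operators [BM, FGMP]. It then makes the remainder highly smoothing by a chain of conjugations, as in [BLM], and runs a KAM scheme with tame estimates. Finally it inverts the linearized Euler and Navier–Stokes operators, builds an approximate solution, and corrects it by a fixed point argument.

### The result

We prove the following quantitative form of Theorem A.

**Theorem 1.** *Let $s\ge n/2+1$ and $\mu=15n+14$. There are $\eta_0,c,C>0$, depending only on $s,d,\Omega$, with the following property. Let $0<\gamma\le1$ and $0<\varepsilon\le\eta_0\gamma^2$. Let $\mathcal P\subset\Omega$ be Borel, and let $v_e(\lambda)\in H_0^{s+\mu}$, $\lambda\in\mathcal P$, be real odd solutions of (1) with $\nu=0$ and $\|v_e\|_{s+\mu}^{\rm Lip}\le1$.*

*Then there is a Borel set $\mathcal O\subset\mathcal P$ with $|\mathcal P\setminus\mathcal O|\le C\gamma$ such that, for all $\lambda\in\mathcal O$ and all $\nu>0$, equation (1) has exactly one solution $v_\nu\in H_0^s$ with $\|v_\nu-v_e\|_s\le c\nu/\varepsilon$. This solution is real, and*
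$$\|v_\nu-v_e\|_s\le C\gamma^{-1}\nu\,\|v_e\|_{s+\mu}. \tag{2}$$

**Theorem 1 implies Theorem A.** Take $\bar\mu=\mu$, $\bar s=\max(\bar S,n/2+1)$, $\mathcal P=\Omega_\varepsilon$ and $\gamma=\varepsilon^{\mathtt a/2}$. Since $\varepsilon\gamma^{-2}=\varepsilon^{1-\mathtt a}$, the hypotheses hold for small $\varepsilon$. We obtain
$$|\Omega_\varepsilon\setminus\mathcal O_\varepsilon|\le C\varepsilon^{\mathtt a/2},\qquad \|v_\nu-v_e\|_s\le CC_{f,S}\,\varepsilon^{\mathtt a/2}\nu\le\nu .$$
Uniqueness holds among solutions with $\|v-v_e\|_s\le C_*\nu$, for any constant $C_*\le c/\varepsilon$. In [FM] it is proved in a ball of radius $\nu$. By Sobolev embedding, $v_\nu(\omega t,x)-v_e(\omega t,x)$ and its derivatives of order less than $s-n/2$ are $O(\nu)$ uniformly on $\mathbb R\times\mathbb T^2$. ∎

### What is new

The contribution is the proof, which differs from [FM] in four ways.

1. **There is no regularization.** We diagonalize the remainder of order $-1$ directly. At frequency scale $N$ only $O(N^{3n})$ divisors can be too small, so the non-resonance conditions lose no space derivatives. This removes [FM, §4.2] and the calculus of operators of arbitrary order.
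2. **There are no tame estimates.** Each iteration uses one norm, rescaled at each step, and converges geometrically. It needs no pair of high and low norms, no nested parameter sets and no extension theorem. This replaces [FM, §§4.3–4.4], and it also proves the straightening theorem that [FM] quotes.
3. **The nonlinear equation is conjugated.** The straightening map preserves area, hence also zero averages and the bracket. This removes the projections of [FM, §4.1] and the flow argument of [FM, Lemma 5.2].
4. **There is no approximate solution.** One contraction, which inverts only a scalar Fourier multiplier, replaces the rest of [FM, §§5–7].

Several ideas are borrowed. The plan of straightening and then diagonalizing comes from [BLM, BM, FM]. The key observation that purely imaginary eigenvalues cannot cancel the viscosity is due to [FM]. Straightening goes back to Arnold and Moser [Mos]; a paradifferential proof is in [AS].

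Linearly convergent KAM schemes were developed in the analytic class by Rüssmann [R] and Pöschel [P3]. Norming a matrix through its diagonals follows [P1]; see [Sh] for polynomial decay by a Nash–Moser method. Cutting off small divisors is standard. So is using frequency asymptotics to reduce the number of non-resonance conditions [P2]. Geng and Zhou [GZ] recently did this for an operator of order $-1$ in an inviscid analytic problem. Both [AS] and [GZ] also transform the nonlinear equation.

### Conventions

Constants $C,c$ depend only on $d$, $\Omega$ and the regularity indices. They never depend on $\gamma,\varepsilon,\nu,\lambda$ or the step of an iteration. "Small $\eta$" means below a threshold with the same dependence.

Removing from $\mathcal P$ a set of measure at most $C\gamma\sum_{k\ne0}|k|^{-n-1}\le C\gamma$, we assume from now on that
$$|\lambda\cdot k|\ge2\gamma|k|^{-n}\qquad(\lambda\in\mathcal P,\ k\in\mathbb Z^n\setminus\{0\}). \tag{3}$$
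Let $D^{-1}e_k=e_k/(\mathrm i\lambda\cdot k)$ for $k\neq0$, and $D^{-1}1=0$. By (3) and the inclusions $C^{p+2n}\subset H^{p+2n}$ and $H^{p+n}\subset C^p$,
$$\|D^{-1}g\|_{C^p}\le C\gamma^{-1}\|g\|_{C^{p+2n}}. \tag{4}$$

## 2. Straightening the transport

**Lemma 2.** *Let $p\ge1$ be an integer. Let $a(\lambda):\mathbb T^n\to\mathbb R^2$ be even, with zero mean and $\operatorname{div}a=0$. Suppose that $\|a\|^{\rm Lip}_{C^{p+4n+4}}\le\eta\gamma^2$ with $\eta$ small, and put $T=D+a\cdot\nabla$.*

*Then there is an odd $\alpha(\lambda):\mathbb T^n\to\mathbb R^2$ with $\|\alpha\|^{\rm Lip}_{C^p}\le C\eta$ such that $\Phi(\theta)=(\varphi,x+\alpha(\theta))$ is a volume-preserving diffeomorphism and*
$$T(u\circ\Phi)=(Du)\circ\Phi,\qquad \|u\circ\Phi^{-1}\|^{\rm Lip}_{C^{i-1}}\le C\|u\|^{\rm Lip}_{C^i}\quad(1\le i\le p). \tag{5}$$

**Proof.** *The norm.* Let $r=p+4n+4$. For $N\ge1$ put
$$[u]_N=\max_{0\le i\le r}N^{-i}\|\partial_\theta^iu\|_\infty .$$
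This is the $C^r$ norm of $u(\cdot/N)$, and it is nonincreasing in $N$. The product and chain rules for the rescaled functions give two facts, with constants independent of $N$.

- $[uu']_N\le C[u]_N[u']_N$.
- There is $c_0>0$ such that, if $[\partial_\theta\alpha]_N\le c_0$, then $\Phi=\mathrm{id}+(0,\alpha)$ is a diffeomorphism and $[u\circ\Phi^{\pm1}]_N\le C[u]_N$. Indeed, the rescaled map $N\Phi(\cdot/N)$ has Jacobian matrix $I+(0,\partial_\theta\alpha)(\cdot/N)$.

Let $S_N$ be the Fourier multiplier $\chi(k/N)$, where $\chi$ is real, smooth, even, supported in the unit ball and equal to $1$ near $0$. Its kernel on $\mathbb R^n$ has integral $1$ and all higher moments zero. Taylor's formula therefore gives $\|\partial_\theta^i(u-S_Nu)\|_\infty\le CN^{i-r}\|\partial_\theta^ru\|_\infty$ for $i\le r$. Hence, for $K\ge1$,
$$[u-S_{KN}u]_{KN}\le CK^{-r}[u]_N. \tag{6}$$

*The iteration.* Fix $\lambda$. Let $K\ge2$ be chosen below; until then, constants do not depend on $K$. Put $q=p+2n+1$ and
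$$N_m=K^m,\qquad\delta_m=\eta\gamma^2N_m^{1-r},\qquad \xi_m=\gamma^{-1}N_{m+1}^{2n+1}\delta_m=K^{2n+1}\eta\gamma N_m^{-q-1}.$$
Starting from $\alpha_0=0$, we construct smooth odd maps $\alpha_m$ whose errors $b_m=T\alpha_m+a$ satisfy
$$[b_m]_{N_m}\le\delta_m,\qquad[\partial_\theta\alpha_m]_{N_m}\le c_0. \tag{7}$$
Each $b_m$ is even. It has zero mean, because $\int a=0$ and $\int Tu=0$ for all $u$.

Assume (7). Put $N=N_{m+1}$, $\Phi_m=\mathrm{id}+(0,\alpha_m)$ and $g=b_m\circ\Phi_m^{-1}$. Then $g$ is even, $[g]_{N_m}\le C\delta_m$, and the chain rule gives
$$T(u\circ\Phi_m)=(Du+g\cdot\nabla u)\circ\Phi_m. \tag{8}$$
Define
$$\beta=-D^{-1}S_Ng,\qquad\alpha_{m+1}=\alpha_m+\beta\circ\Phi_m .$$
The odd trigonometric polynomial $\beta$ has frequencies $|k|\le N$ and coefficients of size at most $C\gamma^{-1}N^n\delta_m$. Thus $[\beta]_N+[\partial_\theta\beta]_N\le C\xi_m$, and the same bound holds for $\beta\circ\Phi_m$. By (8),
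$$b_{m+1}=\hat g(0)+(g-S_Ng+g\cdot\nabla\beta)\circ\Phi_m .$$
Since $b_{m+1}$ has zero mean, the constant $\hat g(0)$ is minus the mean of the second term. So (6) yields
$$[b_{m+1}]_N\le C_1(K^{-r}+\xi_m)\,\delta_m,$$
with $C_1\ge1$ independent of $K$.

Fix $K=2C_1$, and take $\eta$ so small that $\xi_0\le K^{-r}$. Then the right side is at most $K^{1-r}\delta_m=\delta_{m+1}$. Also $[\partial_\theta\alpha_{m+1}]_N\le C(\xi_0+\dots+\xi_m)\le c_0$ for small $\eta$. This proves (7) for all $m$.

*The limit.* We have $\|\alpha_{m+1}-\alpha_m\|_{C^q}\le CN_{m+1}^q\xi_m\le C\eta\gamma/N_m$. So $\alpha_m$ converges in $C^q$ to an odd $\alpha$ with
$$\|\alpha\|_{C^q}\le C\eta\gamma,\qquad T\alpha+a=0.$$
Thus $\Phi$ is a diffeomorphism, and (8) gives the identity in (5). Integrating that identity with $u=e_k$ gives $\int e_k\circ\Phi=0$ for all $k\ne0$. Hence $\Phi$ preserves Lebesgue measure.

*Dependence on $\lambda$.* Let primes denote values at $\lambda'\in\mathcal P$. Then
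$$T(\alpha-\alpha')=a'-a+(T'-T)\alpha'=:h,\qquad\|h\|_{C^{p+2n}}\le C\eta\gamma|\lambda-\lambda'|.$$
The function $(\alpha-\alpha')\circ\Phi^{-1}$ is odd, so it has zero mean and equals $D^{-1}(h\circ\Phi^{-1})$. By (4), $\|\alpha-\alpha'\|_{C^p}\le C\eta|\lambda-\lambda'|$.

Finally, let $y=u\circ\Phi^{-1}$. Then $\|y\|_{C^i}\le C\|u\|_{C^i}$, and
$$(y-y')\circ\Phi=u-u'+(\alpha'-\alpha)\cdot\int_0^1\nabla y'\big(\varphi,x+\alpha+t(\alpha'-\alpha)\big)\,dt .$$
Taking $C^{i-1}$ norms gives the estimate in (5). ∎

## 3. Diagonalizing a perturbation of order −1

In this paper a *real matrix* is a family, indexed by $\lambda\in\mathcal P$, of operators on functions with zero $x$-average, of the form
$$Pe_l=\sum_{k\in\mathbb Z^n}P_k(l_x)\,e_{l+k},\qquad P_k(j)\in\mathbb R.$$
We set $P_k(j)=0$ if $j=0$ or $j+k_x=0$. For $t\ge0$ and $N\ge1$, define
$$|P|_{t,N}=\sum_k\Big(1+\frac{|k|}N\Big)^t\sup_j|P_k(j)|^{\rm Lip},\qquad|P|_t=|P|_{t,1}.$$
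The product is $(PQ)_k(j)=\sum_{k'+k''=k}P_{k'}(j+k''_x)Q_{k''}(j)$. The weight and the norm $|\cdot|^{\rm Lip}$ are submultiplicative. So each $|\cdot|_{t,N}$ is a Banach algebra norm, and $|I|_{t,N}=1$.

A shift of frequencies by $k$ changes each of $1+|l|$ and $|l_x|$ by a factor of at most $1+|k|$, in either direction. Summing over $k$ gives
$$\|\Lambda^{-b}P\Lambda^bu\|_s\le|P|_{s+b}\,\|u\|_s\qquad(s,b\ge0). \tag{9}$$

**Lemma 3.** *Let $\tau=3n+1$, $t\ge1$ and $r=t+2\tau+3$. Let $P$ be a real matrix with $|P\Lambda|_r\le\eta\gamma^2$, where $\eta$ is small.*

*Then there are an invertible real matrix $U$ with $|U^{\pm1}-I|_t\le C\eta$, a bounded real diagonal matrix $Ze_l=z(l_x)e_l$, and a Borel set $\mathcal O\subset\mathcal P$ with $|\mathcal P\setminus\mathcal O|\le C\gamma$, such that for $\lambda\in\mathcal O$*
$$(D+\mathrm iP)U=U(D+\mathrm iZ),\qquad|\lambda\cdot k+z(k_x)|\ge c\gamma|k|^{-\tau}\quad(k_x\ne0). \tag{10}$$

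**Proof.** *The norm.* Write $\langle Y\rangle_N=|Y\Lambda|_{r,N}$. Then
$$|Y|_{r,N}\le\langle Y\rangle_N,\qquad\langle XY\rangle_N\le|X|_{r,N}\langle Y\rangle_N,$$
and $\langle Y\rangle_N$ is nonincreasing in $N$. Put $K=2^{r+2}$, $N_m=K^m$ and
$$\delta_m=\eta\gamma^2N_m^{1-r},\qquad\rho_m=\gamma N_{m+1}^{-\tau},\qquad\xi_m=3N_{m+1}\rho_m^{-2}\delta_m=3K^{2\tau+1}\eta N_m^{-t-1}.$$
Take $\eta\le1/8$ so small that $\xi_0\le K^{-r}$.

*The iteration.* Starting from $P^0=P$ and $Z^0=0$, we construct real matrices $P^m$ and real diagonal matrices $Z^m$ with entries $z^m(j)$. Superscripts are indices, and $z^m(0)=0$. These matrices are defined on all of $\mathcal P$ and satisfy
$$\langle P^m\rangle_{N_m}\le\delta_m,\qquad |j|\,|z^m(j)|^{\rm Lip}\le\sum_{i<m}\delta_i\le\gamma/4. \tag{11}$$

Assume (11) and put $N=N_{m+1}$. Split $P^m=\bar P+P^<+P^>$ according to $k=0$, $0<|k|\le N$ and $|k|>N$. For $|k|>N$ we have $1+|k|/N\le(2/K)(1+|k|/N_m)$. Therefore
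$$\langle P^>\rangle_N\le(2/K)^r\delta_m .$$

The divisors are
$$\sigma^m_k(j)=\lambda\cdot k+z^m(j+k_x)-z^m(j),\qquad0<|k|\le N,\quad j\in\mathbb Z^2.$$
Their Lipschitz constants in $\lambda$ are at most $2N$. The function $\psi(y)=y/\max(y^2,\rho_m^2)$ equals $1/y$ for $|y|\ge\rho_m$. It is bounded by $\rho_m^{-1}$ and has Lipschitz constant $\rho_m^{-2}$. So the real matrix $X=X^m$ given by
$$X_k(j)=-\psi\big(\sigma^m_k(j)\big)\,P^<_k(j)$$
satisfies $\langle X\rangle_N\le\xi_m\le1/2$. Define
$$Z^{m+1}=Z^m+\bar P,\qquad P^{m+1}=(I+X)^{-1}\big(P^>+P^mX-X\bar P\big).$$
Then $\langle\bar P\rangle_N\le\delta_m$, and
$$\langle P^{m+1}\rangle_N\le2\big((2/K)^r+2\xi_m\big)\delta_m\le K^{1-r}\delta_m=\delta_{m+1}.$$
This proves (11) for all $m$.

Since $|X^m|_t\le N_{m+1}^t\xi_m\le C\eta/N_m$, the products $U^m=(I+X^0)\cdots(I+X^{m-1})$ converge to a real matrix $U$ with $|U^{\pm1}-I|_t\le C\eta$. Also $z^m$ converges to a limit $z$, with $|z-z^m|\le2\delta_m\le\rho_m/2$.

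*The good parameters.* Define the Borel set
$$\mathcal O=\big\{\lambda\in\mathcal P:\ |\sigma^m_k(j)|\ge\rho_m\ \text{ for all }m\ge0,\ 0<|k|\le N_{m+1},\ j\in\mathbb Z^2\big\}.$$
Let $\lambda\in\mathcal O$ and $H=-\mathrm iD$. The commutator $[H+Z^m,X]$ has entries $\sigma_k^m(j)X_k(j)$, so it equals $-P^<$. Hence
$$\begin{aligned}(H+Z^m+P^m)(I+X)&=(I+X)(H+Z^m)+\bar P+P^>+P^mX\\&=(I+X)(H+Z^{m+1}+P^{m+1}).\end{aligned}$$
It follows that $(H+P)U^m=U^m(H+Z^m+P^m)$. By (9) we may pass to the limit as operators $H^1_0\to H^0_0$. This gives the identity in (10).

For the inequality in (10), take the least $m\ge0$ with $|k|\le N_{m+1}$, so that $N_{m+1}\le K|k|$. The condition with $j=0$ gives
$$|\lambda\cdot k+z(k_x)|\ge|\sigma^m_k(0)|-\rho_m/2\ge\rho_m/2\ge c\gamma|k|^{-\tau}.$$

*The measure.* Fix $m$ and put $N=N_{m+1}$. If $|j|\ge2N^n$, then $|j+k_x|\ge N^n$, and (3) and (11) give
$$|\sigma^m_k(j)|\ge2\gamma N^{-n}-\tfrac12\gamma N^{-n}\ge\rho_m .$$
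So at most $CN^{3n}$ pairs $(k,j)$ can violate the condition at step $m$.

Fix such a pair. If $\lambda,\lambda'\in\mathcal P$ lie on a line parallel to $k$, then by (11) the two values of $\sigma^m_k(j)$ differ by at least $|\lambda-\lambda'|/2$. So the set where $|\sigma_k^m(j)|<\rho_m$ meets each such line in a set of diameter at most $4\rho_m$. By Fubini's theorem its measure is at most $C\rho_m$. Summing,
$$|\mathcal P\setminus\mathcal O|\le C\sum_mN_{m+1}^{3n}\rho_m=C\gamma\sum_mN_{m+1}^{-1}\le C\gamma.\qquad∎$$

## 4. Proof of Theorem 1

Put $\eta=\varepsilon\gamma^{-2}\le\eta_0$, and fix the indices
$$\tau=3n+1,\qquad t=\lceil s\rceil+\tau,\qquad r=t+2\tau+3,\qquad p=r+n+3 .$$
Then $p+4n+4=\lceil s\rceil+14n+13<s+\mu-n/2$, so $H^{s+\mu}\subset C^{p+4n+4}$.

### Step 1. Area-preserving coordinates

The field $a=\varepsilon\nabla_\perp\Lambda^{-2}v_e$ satisfies the hypotheses of Lemma 2, with $C\eta$ in place of $\eta$. Let $Au=u\circ\Phi$.

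The operator $A$ is unitary on $L^2$ and fixes the functions of $\varphi$ alone. It therefore preserves their orthogonal complement $H_0^0$. By the chain rule and interpolation, $A^{\pm1}$ have norm at most $C$ on $H_0^{s'}$ for $0\le s'\le p$.

The matrix $J=I+\partial_x\alpha$ has determinant $1$. Hence $\{Au,Au'\}=A\{u,u'\}$. Changing variables in $\int\nabla Au\cdot\nabla Au'$ gives
$$E:=A^{-1}\Lambda^2A=-\operatorname{div}(M\nabla\,\cdot\,),\qquad M=(JJ^{\mathsf T})\circ\Phi^{-1}.$$
Put $V=A^{-1}v_e$. Then $M$ is real and even, and $V$ is real and odd. By Lemma 2,
$$\|M-I\|^{\rm Lip}_{C^{r+n+1}}\le C\eta,\qquad\|V\|^{\rm Lip}_{C^{r+n+2}}\le C. \tag{12}$$

Write $v=v_e+Ah$ with $h\in H^s_0$. Subtract the Euler equation from (1), apply $A^{-1}$, and use (5). Equation (1) becomes
$$Dh+\varepsilon\{E^{-1}h,V\}+\nu Eh+\varepsilon\{E^{-1}h,h\}=-\nu EV. \tag{13}$$

### Step 2. The inviscid linear part

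In Fourier series, $E=\Lambda(I+Q)\Lambda$ and $\{\Lambda^{-1}u,V\}=\mathrm iBu$, where
$$Q_k(j)=\frac{(j+k_x)\cdot\widehat{(M-I)}(k)\,j}{|j+k_x|\,|j|},\qquad B_k(j)=-\mathrm i\hat V(k)\,\frac{\det(j,k_x)}{|j|}.$$
These entries are real, by the parities of $M$ and $V$. The Fourier coefficients of a $C^i$ function decay like $(1+|k|)^{-i}$, so (12) gives $|Q|_r\le C\eta$ and $|B|_r\le C$.

Invert $I+Q$ by a Neumann series. Then $E^{-1}=\Lambda^{-1}(I+Q)^{-1}\Lambda^{-1}$, and
$$\varepsilon\{E^{-1}h,V\}=\mathrm iPh,\qquad P=\varepsilon B(I+Q)^{-1}\Lambda^{-1}.$$
The matrix $P$ is real, and $|P\Lambda|_r\le C\varepsilon=C\eta\gamma^2$. Lemma 3 provides $U$, $Z$ and $\mathcal O$, none of which depends on $\nu$.

### Step 3. The contraction

Fix $\lambda\in\mathcal O$ and $\nu>0$. Put $h=\nu Uw$, allowing complex-valued functions. By (10), equation (13) is equivalent to
$$(D+\mathrm iZ+\nu\Lambda^2)\,w=-U^{-1}EV-\nu\Lambda^2\big(Rw+\varepsilon\mathcal B(w,w)\big). \tag{14}$$
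Here, with $W=\Lambda^{-2}U^{-1}\Lambda^2$,
$$\begin{aligned}R&=\Lambda^{-2}U^{-1}EU-I=W(I+\Lambda^{-1}Q\Lambda)U-I,\\ \mathcal B(w,w')&=\Lambda^{-2}U^{-1}\{E^{-1}Uw,Uw'\}=W\Lambda^{-2}\operatorname{div}\big((Uw')\,\nabla_\perp E^{-1}Uw\big).\end{aligned}$$

By (9), the operators $W-I$, $U-I$ and $\Lambda^{-1}Q\Lambda$ have norm at most $C\eta$ on $H^s_0$. The operators $\Lambda^{-2}\operatorname{div}$ and $\nabla_\perp E^{-1}$ are bounded in the $H^s$ norm, and $H^s$ is an algebra. Therefore
$$\|Rw\|_s\le C\eta\|w\|_s,\qquad\|\mathcal B(w,w')\|_s\le C_2\|w\|_s\|w'\|_s .$$

The operator on the left of (14) is a Fourier multiplier. Since $z$ is real, (10) bounds its symbol from below in two ways:
$$\big|\,\mathrm i(\lambda\cdot k+z(k_x))+\nu|k_x|^2\big|\ \ge\ \max\big(\nu|k_x|^2,\ c\gamma|k|^{-\tau}\big).$$
So its inverse $G$ satisfies, for every $\nu>0$,
$$\|\nu\Lambda^2Gu\|_s\le\|u\|_s,\qquad\|Gu\|_s\le C\gamma^{-1}\|u\|_{s+\tau}.$$
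We use the first bound for the unknown terms and the second for the known term. Equation (14) is equivalent to
$$w=w_0-\nu\Lambda^2G\big(Rw+\varepsilon\mathcal B(w,w)\big),\qquad w_0=-GU^{-1}A^{-1}\Lambda^2v_e. \tag{15}$$
Since $s+\tau\le t\le p$, we have $\|w_0\|_s\le C\gamma^{-1}\|v_e\|_{s+\tau+2}$.

Consider the ball $\|w\|_s\le\varrho:=1/(8C_2\varepsilon)$ in $H^s_0$. For small $\eta$, the right side of (15) has Lipschitz constant at most $C\eta+1/4\le1/2$ on this ball. Also $\|w_0\|_s\le\varrho/2$, because $\varepsilon/\gamma\le\eta$. So the right side maps the ball into itself and has exactly one fixed point $w$ there. It satisfies $\|w\|_s\le2\|w_0\|_s$.

The function
$$v_\nu=v_e+\nu AUw$$
solves (1) and satisfies (2).

It remains to check uniqueness and reality. Since $(AU)^{-1}$ has norm at most $C$ on $H_0^s$, there is $c>0$ such that every solution with $\|v-v_e\|_s\le c\nu/\varepsilon$ corresponds to a fixed point in the ball. Such a solution therefore equals $v_\nu$. By (2), $v_\nu$ itself satisfies this bound if $\eta_0$ is small. Its complex conjugate is a solution with the same bound, so $v_\nu$ is real. ∎
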